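# Spin-torque effects in thermally assisted magnetization reversal at arbitrary damping

Claude

*Autonomous unpublished manuscript*

**The activation barrier of a biaxial nanomagnet driven by spin-transfer torque (STT) is treated without averaging over the precession. A barrier formula is obtained for arbitrary damping $\alpha$, with a proven relative error of second order in the current. It reduces to the known energy-averaged barrier as $\alpha\to0$. For weak currents, the asymptotically exact reversal time, including its prefactor, is found for every fixed $\alpha$. In a thin film of biaxiality $\delta$, the averaged barrier fails when $\alpha\sqrt\delta\gg1$, even if $\alpha\ll1$. In that regime a nominally destabilizing current can raise the barrier.**

## I. Introduction

A spin-polarized current exerts a torque on the magnetization of a nanomagnet [1], [2], and so alters the rate of thermally activated reversal. The torque is nonconservative, so the activation barrier is no longer a difference of energies. Since the barrier enters an exponent, even a modest error in it spoils estimates of retention times and switching probabilities.

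Li and Zhang [3] related the change of the barrier to the work done by the STT along the escape path. Later treatments [4]–[6] averaged the dynamics over orbits of constant energy. For the two wells of the model described in Section II, this gives

$$\Delta E_0^\pm=\sigma(1\pm h)^2\mp\frac J\alpha F_0^\pm ,\tag{1}$$

where $F_0^\pm$ is the energy integral of the ratio of the STT work to the action of an orbit. It does not depend on the damping. Kalmykov *et al.* [7] combined Eq. (1) with the Mel'nikov–Meshkov depopulation factor $A$ [8] and proposed, for $\alpha\le1$ and $J\ll1$,

$$\tau^{-1}\approx \frac{A}{\pi\tau_0}\sum_\pm\sqrt{(1\pm h)(1\pm h+\delta)}\;e^{-\Delta E_0^\pm}.\tag{2}$$

Orbit averaging, however, is justified only as $\alpha\to0$. At finite damping the barrier is the minimum of an action functional [9]. General theory supplies weak-dissipation corrections [10], the first-order response to a weak force [11], and criteria for caustics [12]. It also supplies the prefactor once a smooth quasipotential is known [13], [14]. To our knowledge, none of these gives the barrier of the biaxial STT problem with a controlled error at finite damping and finite current.

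Our objective is to obtain such a barrier (Theorem 1), together with the exact high-barrier replacement for Eq. (2) at any fixed damping (Theorem 2).

## II. Model

We use the model and parameters of Ref. [7]. Thus $\sigma$ is the anisotropy (inverse temperature) parameter, $\delta>0$ the biaxiality, $h$ the reduced field ($|h|<1$), and $J$ the dimensionless current. The field and the polarizer lie along the easy axis. With $\mathbf u=(x,y,z)$ the unit magnetization vector, the free energy in units of the thermal energy is, up to a constant, $2\sigma e$, where

$$e=\tfrac12Q-hx,\qquad Q=y^2+(1+\delta)z^2 .\tag{3}$$

We measure time in units of the precession time $\tau_0$ and put $\varepsilon=1/(2\sigma)$, $s=J/(2\sigma)$ and $D=\alpha/(1+\alpha^2)$. Tangent vectors are multiplied by complex numbers according to $i\mathbf a=\mathbf u\times\mathbf a$. The Landau–Lifshitz–Gilbert–Slonczewski equation is then

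$$(\alpha+i)\dot{\mathbf u}=-\mathbf f+\sqrt{2\alpha\varepsilon}\,\boldsymbol\eta(t),\qquad \mathbf f=\nabla e+s\,i\nabla x ,\tag{4}$$

with $\boldsymbol\eta$ unit white noise. Its drift is $\mathbf b=-(\alpha-i)\mathbf f/(1+\alpha^2)$. The adjoint of its generator $L=\varepsilon D\nabla^2+\mathbf b\cdot\nabla$ is the Fokker–Planck operator of Ref. [7]. From $\nabla^2x=-2x$ and $\nabla^2y^2=2-6y^2$ we have

$$\operatorname{div}\mathbf f=q\equiv2+\delta-3Q+2hx,\qquad\operatorname{div}(i\mathbf f)=2sx .\tag{5}$$

We treat the well at $A^+=(1,0,0)$. The other well is obtained by $(h,J)\to(-h,-J)$. The effective barrier is

$$\Delta E=2\sigma\inf\int\frac{|\dot{\mathbf u}-\mathbf b|^2}{4D}\,dt ,\tag{6}$$

where the infimum is over paths from $A^+$ that leave its basin of attraction. As $\sigma\to\infty$ at fixed $\alpha,\delta,h,s$, the logarithm of the mean escape time is $\Delta E+o(\sigma)$ [9], [15].

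Part of the STT can be absorbed exactly into the anisotropy. In the $yz$-plane, $\mathbf f$ is generated by the matrix $\begin{pmatrix}1&s\\-s&1+\delta\end{pmatrix}$. For $2|s|<\delta$ its eigenvalues are

$$k,\;k'=1+\tfrac12\delta\mp\sqrt{\tfrac14\delta^2-s^2},\qquad kk'=1+\delta+s^2 .\tag{7}$$

Rotate $(y,z)$ to $(Y,Z)$, with $Y$ along the eigenvector of $k$. The matrix becomes triangular and its antisymmetric part is unchanged. Hence

$$\mathbf f=\nabla\tilde e+2sZ\nabla Y,\qquad\tilde e=\tfrac12(kY^2+k'Z^2)-hx .\tag{8}$$

The two saddle points $C$ lie at $Z=0$, $x=-h/k$. Let $\gamma$ be an arc of the great circle $Z=0$ from $A^+$ to $C$. The field $\mathbf f$ is tangent to $\gamma$, and $\int_\gamma d\tilde e=(k+h)^2/(2k)$.

## III. Effective barrier and reversal time for arbitrary damping

Let $h_\pm=\max(\pm h,0)$. Choose $d>0$, which will be a lower bound for $q$ in the well. Let $r_1\le r_2$ be the two numbers $2s/d$ and $-2sh_+/d$. Define

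$$\kappa(r)=\frac{1-r/\alpha}{1+r^2},\tag{9}$$

and let $\kappa_{\min}$ and $\kappa_{\max}$ be the smaller and larger of $\kappa(r_1)$ and $\kappa(r_2)$. We assume $2|s|<\delta$, $r_2<\alpha$, and

$$d+2|h|+3\Big(1+\frac{|s|}{\sqrt{kk'}}\Big)\Big[\Big(1+\frac{2|s|}d\Big)\frac{\kappa_{\max}}{\kappa_{\min}}\frac{(k+h)^2}k+2h_-\Big]<2+\delta .\tag{10}$$

The range of currents that this allows is discussed in Section IV. Next, introduce the angles

$$\omega=\operatorname{arccot}\alpha,\quad\varphi_n=\arctan r_n,\quad\omega_n=\omega+\varphi_n,\quad\beta=\omega+\varphi_1+\varphi_2 ,$$

and the deterministic flow $\dot{\mathbf u}=\mathbf v\equiv e^{i\beta}\mathbf f$. For a function $G$ and the trajectory $\mathbf u_t$ that reaches a given point at $t=0$, write

$$\langle G\rangle=\int_{-\infty}^0G(\mathbf u_t)\,a_t\,dt,\qquad a_t=\exp\Big(-\int_t^0\operatorname{div}\mathbf v\,dt'\Big).\tag{11}$$

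The proposed barrier is

$$\boxed{\;\Delta E_*=2\sigma\int_\gamma\kappa\Big(\frac{2s\langle x\rangle}{\langle q\rangle}\Big)\,d\tilde e\;}\tag{12}$$

**Theorem 1.** *Let $\alpha>0$ and let the above assumptions hold. Then $\mathbf v$ has a trajectory from $A^+$ to a saddle. Let $W$ be the least value of $\int|\mathbf f|\,|d\mathbf u|$ over such trajectories. Both $\Delta E$ and $\Delta E_*$ lie in the interval $[2\sigma m_-W,\;2\sigma m_+W]$, where*

$$m_-=\frac{\cos\omega_1\cos\omega_2}{\cos\omega},\qquad m_+=\frac{\cos^2\frac12(\omega_1+\omega_2)}{\cos\omega}.\tag{13}$$

*In particular,*

$$\theta\le\frac{\Delta E}{\Delta E_*}\le\frac1\theta,\qquad\theta=\frac{m_-}{m_+}=1-\frac{\sin^2\frac12(\varphi_2-\varphi_1)}{\cos^2\frac12(\omega_1+\omega_2)} .\tag{14}$$

*Moreover,*

$$\Delta E\ge\kappa_{\min}\,\sigma\,(k+h)^2/k .\tag{15}$$

The proof is in Appendix A. It requires neither smoothness of the true quasipotential nor the absence of caustics. If the assumptions hold for both wells, the saddles lie on the boundary of both basins, so the same bounds apply to complete reversal.

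For weak currents the prefactor can also be found. Let $\Gamma_0$ be a trajectory of $\dot{\mathbf u}=(\alpha+i)\nabla e$ from $A^+$ to a saddle, and put

$$F(\alpha)=\alpha\int_{\Gamma_0}(y\,dz-z\,dy).\tag{16}$$

Let $\tau_+^{-1}$ be the smallest decay rate of the Fokker–Planck equation when a small fixed cap around the opposite minimum is absorbing.

**Theorem 2.** *For any fixed $\alpha>0$, $\delta>0$, $|h|<1$ and real $J$, as $\sigma\to\infty$,*

$$\tau_+^{-1}=\frac{\nu}{\pi\tau_0}\sqrt{\frac{(1+h)(1+h+\delta)}{\delta(1-h^2)}}\;\exp\Big[-\sigma(1+h)^2+\frac J\alpha F(\alpha)\Big]\,[1+o(1)],\tag{17}$$

*where*

$$\nu=\frac{\sqrt{\alpha^2(\delta+1-h^2)^2+4\delta(1-h^2)}-\alpha(\delta-1+h^2)}{2(1+\alpha^2)} .$$

The proof is in Appendix B. At $J=0$, Eq. (17) is the Langer–Brown rate [16]. The current-dependent factor has the form expected from the work argument of Ref. [3] and the logarithmic susceptibility of Ref. [11].

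## IV. Results and discussion

The three limiting forms below are derived in Appendix C.

*Vanishing damping.* As $\alpha\to0$ at fixed $J/\alpha$ and $d$, $\Delta E_*$ tends to the averaged barrier, Eq. (1). Thus Eq. (12) contains the earlier result.

*Weak current.* At fixed $\alpha$, whenever Eq. (10) can be met at $s=0$,

$$\Delta E=\sigma(1+h)^2-\frac J\alpha F(\alpha)+o(J),\tag{18}$$

in agreement with Theorem 2.

*Thin films.* Let $j=J/(\alpha\sigma\delta)$. For $\delta\gg1$ this is approximately the current in units of the threshold $J_c=\alpha\sigma(2+\delta+2h)$, at which $A^+$ loses stability. For $\alpha\le1$, large $\delta$ and small $|j|$,

$$\Delta E=\sigma\frac{(k+h)^2}k\Big[1-\frac j3\Big(2-\frac hk\Big)+O\Big(j^2+\frac{|j|}{\alpha\sqrt\delta}\Big)\Big],\tag{19}$$

with an absolute constant in the error term. Here $k\approx1+\alpha^2\delta j^2/4$.

Equation (19) has two consequences for $\alpha\sqrt\delta\gg1$. For simplicity, take $h=0$.

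First, the slope of the barrier changes. We find $F(\alpha)\approx2/(3\delta)$, whereas Eq. (A.10) of Ref. [7] gives $F_0^+\approx0.92/\delta$. Hence Eq. (2) overestimates the current-dependent part of the exponent by more than a third, even for arbitrarily weak currents with $\alpha\le1$.

Second, the barrier is not monotonic in the current. For $j=O(1/\alpha^2\delta)$,

$$\Delta E/\sigma=1-\tfrac23j+\tfrac14\alpha^2\delta j^2+O\big((\alpha\sqrt\delta)^{-3}\big).\tag{20}$$

The barrier falls by only about $4\sigma/(9\alpha^2\delta)$, and it exceeds its zero-current value once $j\gtrsim8/(3\alpha^2\delta)$. The cause is the growth of $k$. A related term, quadratic in the current, occurs in Bazaliy's deterministic planar equation [17]. Theorem 1 establishes its effect on the thermal barrier of the full model.

As an example, take $\alpha=0.2$, $\delta=1000$, $h=0$ and $j=0.4$, so that $s=40$ and $k=2.603$. With $d=970$ we have $\kappa_{\min}=0.584$, and Eq. (10) reads $995.8<1002$. Equation (15) then gives $\Delta E>1.5\sigma$, and $\theta\approx0.93$. At the same current, Eq. (1) gives $0.63\sigma$, so it predicts the wrong sign for the effect.

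The accuracy and range of Theorem 1 are easily assessed.

- For $\alpha\ll1$ and $h\le0$, we have $1-\theta\approx[p/(2-p)]^2$ with $p=2s/(\alpha d)$. This is 1.2% at $p=0.2$ and 11% at $p=0.5$.
- As $\alpha\to0$ and $\delta\to\infty$, with $\alpha\sqrt\delta$ arbitrary, the assumptions eventually hold for every fixed $j$ with $-1/h_+<j<1$. This includes all subcritical destabilizing currents.
- At finite $\delta$, Eq. (10) is conservative. For $h=0$ and $\alpha\to0$ it allows $0\le J/J_c<[1-\sqrt{3/(2+\delta)}]^2$. The upper limit is 0.40 at $\delta=20$ and 0.77 at $\delta=200$.

Two limitations remain. For currents comparable with $J_c$, we have bounded the barrier but have determined neither its exact value nor the prefactor. Also, both theorems take $\sigma\to\infty$ at fixed $\alpha$, where $A\to1$. Multiplying the sum of the two rates (17) by the factor $A$ of Ref. [7] gives an interpolation over all damping that reduces to Eq. (2) at small $\alpha$. We have not proved that interpolation in the turnover region.

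## V. Appendix A: Proof of Theorem 1

The action density in Eq. (6) is the Legendre transform of $H(\mathbf p)=D|\mathbf p|^2+\mathbf b\cdot\mathbf p$. For $\mathbf p=w\mathbf f$ with $w$ complex,

$$H=D|\mathbf f|^2|w|\Big(|w|-\frac{\cos(\omega+\arg w)}{\cos\omega}\Big).\tag{A.1}$$

Thus $H=0$ is a circle in the $w$-plane (cf. Ref. [12]). We construct a function $U$ such that $m_-\nabla U$ lies on a chord of this circle and $m_+\nabla U$ lies on the parallel tangent.

**Step 1: the gradient of $U$.** Let $\mathcal R=\{x\ge-h_+,\ q\ge d\}$. On $\mathcal R$, the angle $\phi=\arg(q+2isx)$ lies in $[\varphi_1,\varphi_2]$, so $\beta-\phi\in[\omega_1,\omega_2]$. This interval lies inside $(-\pi/2,\pi/2)$ because $r_2<\alpha$. By Eq. (5),

$$\operatorname{div}\mathbf v+i\operatorname{div}(i\mathbf v)=e^{-i\beta}(q+2isx),\tag{A.2}$$

so $\operatorname{div}\mathbf v>0$ on $\mathcal R$. The Jacobian determinant of $\mathbf v$ at $A^+$ is $(k+h)(k'+h)>0$. Hence $A^+$ is a hyperbolic source.

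Let $\mathcal B$ be the open set of points whose backward trajectory tends to $A^+$. On $\mathcal B$ define $U=\int_{-\infty}^0|\mathbf f(\mathbf u_t)|^2dt$. This function is smooth, since the backward flow and its derivatives converge exponentially.

Because $\mathbf v\cdot\nabla U=|\mathbf v|^2$, we can write $\nabla U=(1-i\mu)\mathbf v$, with $\mu$ real and bounded near $A^+$. The identity $\operatorname{div}(i\nabla U)=0$ gives

$$\dot\mu+\mu\operatorname{div}\mathbf v=-\operatorname{div}(i\mathbf v).$$

Therefore $\mu=-\langle\operatorname{div}(i\mathbf v)\rangle$. Also $\langle\operatorname{div}\mathbf v\rangle=1$. With Eq. (A.2) we obtain

$$\nabla U=\zeta\mathbf f,\qquad\zeta=\langle q\rangle+2is\langle x\rangle,\qquad\operatorname{Re}(\zeta e^{-i\beta})=1 .\tag{A.3}$$

**Step 2: pointwise inequalities.** Consider a point whose backward trajectory stays in $\mathcal R$. There $\varphi=\arg\zeta$ lies in $[\varphi_1,\varphi_2]$, and $|\zeta|=1/\cos(\beta-\varphi)$. Let bars denote the means of the values with subscripts 1 and 2. Then

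$$\cos(\omega+\varphi)\cos(\beta-\varphi)=\cos^2\bar\omega-\sin^2(\varphi-\bar\varphi).$$

It follows that

$$m_-|\zeta|\le\frac{\cos(\omega+\varphi)}{\cos\omega}\le m_+|\zeta| ,$$

with equality on the left at $\varphi=\varphi_1$ and $\varphi=\varphi_2$. Using Eq. (A.1), and also multiplying these inequalities by $\cos\varphi$, we find

$$H(m_-\nabla U)\le0,\qquad m_-\operatorname{Re}\zeta\le\kappa(\tan\varphi)\le m_+\operatorname{Re}\zeta .\tag{A.4}$$

Since $\zeta$ lies on a segment at whose ends $m_-\operatorname{Re}\zeta=\kappa(r_n)$, we also have

$$0<\kappa_{\min}\le m_-\operatorname{Re}\zeta\le\kappa_{\max}.\tag{A.5}$$

**Step 3: localization.** The sets $\Omega_\ell=\{\mathbf u\in\mathcal B:U<\ell\}$ are invariant under the backward flow. Call $\ell$ *admissible* if $\overline\Omega_\ell$ lies in $\mathcal B$ and satisfies $x>-h_+$ and $q>d$. Small $\ell$ are admissible. Let $\ell_*$ be the supremum of the admissible values, and put $\Omega=\Omega_{\ell_*}$. Equations (A.4) and (A.5) hold on $\Omega$.

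Along $\gamma$ we have $dU=\operatorname{Re}\zeta\,d\tilde e$. The arc must leave every admissible $\Omega_\ell$, because $C\notin\mathcal B$. Hence

$$m_-\ell_*\le\kappa_{\max}(k+h)^2/(2k).$$

On $\Omega$, $\mathbf f\cdot\nabla U\ge\kappa_{\min}|\mathbf f|^2/m_-$. The flow $\dot{\mathbf u}=-\mathbf f$ therefore preserves $\Omega$ and carries each of its points to $A^+$, with $\int|\mathbf f|^2dt\le m_-\ell_*/\kappa_{\min}$.

Put $\Lambda=Q-hx=(2+\delta-q-hx)/3$. The Cartesian components of $\mathbf f$ include

$$f_x=-h-\Lambda x,\qquad f_Z=(k'-\Lambda)Z .$$

From $q\ge d$, $k'\ge1+\delta/2$ and $d+2|h|<2+\delta$, we get $k'-\Lambda\ge d/2$. Consequently,

$$|\mathbf f\cdot(\mathbf f-\nabla\tilde e)|=\frac{2|s\,f_Yf_Z|}{k'-\Lambda}\le\frac{2|s|}d|\mathbf f|^2 .$$

Integrating along the flow of $-\mathbf f$ shows that, on $\Omega$,

$$kY^2+k'Z^2=2[\tilde e-\tilde e(A^+)]-2h(1-x)\le\Big(1+\frac{2|s|}d\Big)\frac{\kappa_{\max}}{\kappa_{\min}}\frac{(k+h)^2}k+2h_- .$$

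Finally,

$$Q=kY^2+k'Z^2+2sYZ\le\Big(1+\frac{|s|}{\sqrt{kk'}}\Big)(kY^2+k'Z^2).$$

Equations (5) and (10) now give $q>d$ on the whole of $\overline\Omega$.

**Step 4: $\Omega$ reaches a saddle.** Suppose that $A^+$ is the only zero of $\mathbf f$ in $\overline\Omega$. Since $\dot U=|\mathbf f|^2$, backward trajectories from $\Omega$ then reach a small disc about $A^+$ in bounded time. Thus $\overline\Omega\subset\mathcal B$, and the flow of $-\mathbf f$ carries all of $\overline\Omega$ to $A^+$.

The cap $x\le-h_+$ is invariant under the latter flow. Indeed, on its edge $\dot x=h(1-x^2)+Qx\le0$, because $Q\ge1-x^2$. So $\overline\Omega$ misses this cap. By compactness, some $\ell>\ell_*$ is admissible, which is a contradiction.

Hence $\overline\Omega$ contains another zero of $\mathbf f$. It is not $(-1,0,0)$, which has $x<-h_+$. Nor is it one of the two zeros with $\Lambda=k'$, where $q=k-2k'+h^2/k'<0$. It is therefore a point $C$. The eigenvalues of the linearization of $\mathbf f$ there are $k'-k$ and $-k(1-h^2/k^2)$, so $C$ is a hyperbolic saddle of both $\mathbf f$ and $\mathbf v$.

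Take points of $\Omega$ tending to $C$. Their backward $\mathbf v$-trajectories leave any small disc about $C$ at points that accumulate on the stable manifold of $C$. Along the way, $U$ drops by at least a fixed positive amount. The accumulation point thus lies in an admissible $\overline\Omega_\ell$, and so on a trajectory $\Gamma$ from $A^+$ to $C$. Letting the disc shrink gives $\int_\Gamma|\mathbf f|\,|d\mathbf u|\le\ell_*$.

No trajectory from $A^+$ to a saddle has a smaller value, since otherwise that saddle would belong to an admissible $\overline\Omega_\ell$. Therefore $W=\ell_*$.

The same argument applies to the flow of $-\mathbf f$, whose only separatrix from $C$ to $A^+$ is $\gamma$. It shows that $\gamma\setminus\{C\}\subset\Omega$ and that $U\to W$ along $\gamma$. Thus

$$W=\int_\gamma\operatorname{Re}\zeta\,d\tilde e .\tag{A.6}$$

By Eqs. (A.3), (A.4) and (A.6), $\Delta E_*$ lies in the stated interval.

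**Step 5: bounds on the action.** The inequality $H(m_-\nabla U)\le0$ implies $\mathbf b\cdot\nabla U<0$ on $\Omega\setminus\{A^+\}$. So $\Omega$ lies in the basin of attraction of $A^+$, and every escape path must leave $\Omega$. Inside $\Omega$,

$$\frac{|\dot{\mathbf u}-\mathbf b|^2}{4D}\ge m_-\nabla U\cdot\dot{\mathbf u}-H(m_-\nabla U)\ge m_-\dot U .$$

Hence $\Delta E\ge2\sigma m_-W$. Equation (15) follows from Eqs. (A.5) and (A.6).

Conversely, traverse $\Gamma$ with velocity $\mathbf v/\sqrt{1+\alpha^2}$. The action density is

$$\frac{|e^{i(\omega+\beta)}+1|^2|\mathbf f|^2}{4\alpha}=\frac{\cos^2\bar\omega}{\alpha}|\mathbf f|^2 ,$$

and its integral is $m_+W$. The path ends at a saddle, which is outside the basin. It can be completed in finite time at arbitrarily small extra cost. Therefore $\Delta E\le2\sigma m_+W$. ∎

## VI. Appendix B: Proof of Theorem 2

We use the flux-over-population method with an error-function test function, as in Refs. [18]. Let $\rho>0$ be the principal eigenfunction of the absorbing problem. Its eigenvalue $\lambda=\tau_0/\tau_+$ is exponentially small [9].

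**Step 1: the density.** Put $\mathbf b^*=-(\alpha+i)\nabla e/(1+\alpha^2)$. Choose a smooth function $\chi$ with $\nabla\chi=-Ji\nabla x$ at the six critical points of $e$. Write $\rho=n\exp(\chi-e/\varepsilon)$, normalized so that $\sup n=1$. Since $s=\varepsilon J$, substitution in the eigenvalue equation gives

$$\varepsilon D\nabla^2n+[\mathbf b^*+O(\varepsilon)]\cdot\nabla n+[V+O(\varepsilon)]n=0,\qquad V=\mathbf b^*\cdot(\nabla\chi+Ji\nabla x).$$

Both factors of $V$ vanish at the critical points, which are nondegenerate. So $|V|\le K|\nabla e|^2$ for some constant $K$.

Let $X$ be the diffusion generated by the first two terms, and let $T=\varepsilon^{-1/2}$. By the Feynman–Kac formula,

$$n(\mathbf u)=\mathbb E_{\mathbf u}[\mathcal Z\,n(X_T);\ \text{not absorbed}],\qquad\mathcal Z=\exp\int_0^T[V+O(\varepsilon)]\,dt .$$

For every $M>0$, Itô's formula shows that

$$\exp\Big[Me(X_t)+MD\int_0^t|\nabla e|^2dt'-K_M\varepsilon t\Big]$$

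is a supermartingale for a suitable constant $K_M$. Hence $\mathcal Z$ is bounded in $L^2$, uniformly in $\mathbf u$ and $\varepsilon$.

We use three standard small-noise facts. Each holds with probability tending to one.

1. From any starting point, $X$ comes near one of the minima before time $T/2$. This is because $e$ decreases along $\mathbf b^*$ and hyperbolic unstable points are left in time $O(\ln\varepsilon^{-1})$ [19].
2. Two copies started near $A^+$ can be coupled within time $T/2$. On the scale $\sqrt\varepsilon$, the process there is asymptotically a stable, nondegenerate Ornstein–Uhlenbeck process.
3. A path started within the well follows the flow of $\mathbf b^*$. So does one started along the unstable direction of a saddle, at a distance $\gg\sqrt\varepsilon$ from it.

Let $\bar n=\mathbb E_{A^+}n(X_T)$. Facts 1 and 2 and the Cauchy–Schwarz inequality give $1=\sup n\le\text{const}\,[\bar n+o(1)]^{1/2}$. So $\bar n$ is bounded away from zero.

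For the paths in fact 3 that descend to $A^+$, $\mathcal Z$ converges in probability to its deterministic value. The time spent near critical points contributes negligibly, because $D\,\mathbb E\int|\nabla e|^2dt$ equals the mean drop in $e$ up to $O(\varepsilon T)$. Since $i\nabla x\cdot d\mathbf u=z\,dy-y\,dz$, we obtain

$$n\,e^{\chi}=N e^{J\psi(\mathbf u)}+o(1),\qquad N=\bar n\,e^{\chi(A^+)} .\tag{B.1}$$

Here $\psi(\mathbf u)=\int_{A^+}^{\mathbf u}(y\,dz-z\,dy)$ is taken along the trajectory of $-\mathbf b^*$, and $\psi\to F(\alpha)/\alpha$ at the saddles. For the corresponding starting points on the far side of a saddle, absorption gives $n=o(1)$.

**Step 2: coordinates at a saddle.** The Hessian $\mathsf H$ of $e$ at a saddle has eigenvalues $\delta$ and $-(1-h^2)$. The positive eigenvalue of the linearized zero-current drift, $-(\alpha-i)\mathsf H/(1+\alpha^2)$, is therefore $\nu$.

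Let $\mathbf l$ be the corresponding left eigenvector. Let $\xi=\mathbf l\cdot(\mathbf u-C)$, taken positive towards $A^+$, and let $c=\nu/(D|\mathbf l|^2)$. The eigenvector equation gives

$$\mathsf H^{-1}\mathbf l=-\frac{(\alpha+i)\mathbf l}{\nu(1+\alpha^2)} .$$

Thus $\mathbf l\cdot\mathsf H^{-1}\mathbf l=-1/c$, and $\mathsf H^{-1}\mathbf l$ is the unstable direction of $\mathbf b^*$. Choose a second coordinate $\xi'$ that vanishes along this direction, with unit Jacobian at $C$. To second order,

$$e-e_C=-\tfrac12c\,\xi^2+\tfrac12c'\xi'^2,\qquad cc'=\delta(1-h^2).$$

**Step 3: the flux.** Let $P(\xi)$ be the centered normal distribution function of variance $\varepsilon/c$, and let $\xi_0=\varepsilon^{2/5}$. Let $G(|\xi|)$ rise smoothly from 0 to 1 on $[\xi_0,2\xi_0]$.

On $\{e\le e_C+2\varepsilon^{9/10}\}$, define a test function $w$ as follows. In the two necks $|\xi|\le2\xi_0$, set $w=P+G\,(1_{\xi>0}-P)$. Elsewhere set $w=1$ on the side of $A^+$ and $w=0$ on the other side. Finally, multiply $w$ by a smooth cutoff that falls to zero as $e-e_C$ goes from $\varepsilon^{9/10}$ to $2\varepsilon^{9/10}$. Then

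$$\lambda\int\rho w=-\int\rho\,Lw .\tag{B.2}$$

The energy cutoff contributes less than $e^{-e_C/\varepsilon}$ times any power of $\varepsilon$. In the necks, $LP=O(\xi_0^2)P'$, and the cubic terms of $e/\varepsilon$ are $O(\varepsilon^{1/5})$. So $LP$ contributes $O(\xi_0^3)e^{-e_C/\varepsilon}=o(\varepsilon)e^{-e_C/\varepsilon}$.

For $\xi_0\le\xi\le2\xi_0$, we have $1-P\sim\varepsilon P'/(c\xi)$. The terms of $Lw$ containing derivatives of $G$ are then

$$(1-P)LG-2\varepsilon D|\nabla\xi|^2G'P'=-\frac{\varepsilon\nu}c\,[G'+o(1/\xi_0)]\,P' .$$

The analogous terms for $\xi<0$ are negligible, because $n=o(1)$ there. Using Eq. (B.1), the two saddles together give

$$-\int\rho\,Lw\sim\frac{2\varepsilon\nu N}{\sqrt{cc'}}\,e^{JF(\alpha)/\alpha-e_C/\varepsilon}.$$

Laplace's method gives

$$\int\rho w\sim\frac{2\pi\varepsilon N\,e^{-e(A^+)/\varepsilon}}{\sqrt{(1+h)(1+h+\delta)}} .$$

Since $[e_C-e(A^+)]/\varepsilon=\sigma(1+h)^2$, Eq. (B.2) yields Eq. (17). ∎

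## VII. Appendix C: Limiting forms of Eq. (12)

**Vanishing damping.** Here $k\to1$ and $\mathbf v=i\nabla e+O(\alpha)$, so the averaging principle applies. Let $T(e)$ be the period of an orbit, and let $M(e)$ be the integral of $\operatorname{div}\mathbf v$ over its interior.

The orbit means of $\dot e$ and $\operatorname{div}\mathbf v$ are $M/T$ and $M'/T$, respectively. Thus $a_t\propto M(e_t)$, and $a_t\,dt\propto T\,de$, which is the element of area. It follows that $\langle x\rangle/\langle q\rangle$ tends to $\iint x\big/\iint q$, with both integrals taken over the interior of the orbit.

By the divergence theorem, this ratio is $\sigma$ times the work-to-action ratio in Eq. (A.2) of Ref. [7]. Dominated convergence in Eq. (12) then gives Eq. (1).

**Weak current.** Since $\theta=1-O(s^2)$ and $k=1+O(s^2)$, Eqs. (12) and (14) give Eq. (18) with the coefficient $2\int_\gamma(\langle x\rangle/\langle q\rangle)\,de$, evaluated at $s=0$. It remains to identify this with $F(\alpha)$.

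At $s=0$ we have $\mathbf v=e^{i\omega}\nabla e$ and $\langle q\rangle=1/\cos\omega$. The function $\psi$ of Eq. (B.1) satisfies $\nabla\psi+i\nabla x=\mu_0\,i\mathbf v$, with $\mu_0$ real and bounded near $A^+$. Multiplying by $i$ and taking the divergence gives $\operatorname{div}(\mu_0\mathbf v)=-2x$, so $\mu_0=-2\langle x\rangle$. Along $\gamma$, therefore,

$$d\psi=2\sin\omega\,\langle x\rangle\,de=\frac2\alpha\frac{\langle x\rangle}{\langle q\rangle}\,de .$$

Integration from $A^+$ to $C$ identifies the coefficient with Eq. (16).

**Thin films.** For $\alpha\le1$, large $\delta$ and small $|j|$, we have $k=1+O(\alpha^2\delta j^2)$. Equation (10) holds with $d=\delta-O(k)$, and $1-\theta=O(j^2)$.

Step 3 of Appendix A gives $Q=O(k)$ on $\Omega$. Hence $q=\delta+O(k)$ and $|\mathbf v|=O(\sqrt{k\delta})$. Moreover, $\operatorname{div}\mathbf v$ lies between two constant multiples of $\alpha\delta$. The weight $a_t$ thus has a memory time $O(1/\alpha\delta)$, during which $x$ changes by

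$$O\Big(\frac{\sqrt k}{\alpha\sqrt\delta}\Big)=O\Big(\frac1{\alpha\sqrt\delta}+|j|\Big).$$

The integrand of Eq. (12) is therefore $1-jx+O(j^2+|j|/\alpha\sqrt\delta)$. On $\gamma$ we have $d\tilde e=-(kx+h)\,dx$, so the mean of $x$ with respect to $d\tilde e$ is $(2-h/k)/3$. This proves Eq. (19).
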